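\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cP}{\mathcal P}
\newcommand{\mean}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\mAct}{m_{\mathrm a}}
\newcommand{\mDor}{m_{\mathrm d}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\sto}{\mathrm{sto}}
\DeclareMathOperator{\tr}{tr}

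\begin{document}

\title[Strong fitness advantages of dormancy strategies]{A short proof of the strong fitness advantages of dormancy strategies in randomly fluctuating environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dormancy; seed bank; branching process; random environment; Lyapunov exponent; fitness}


\begin{abstract}
  Blath, Hermann and Slowik compared four branching populations in an environment that moves randomly between a `healthy' and a `harsh' state. One has no seed bank, and the others use responsive, prescient or stochastic switching between activity and dormancy. Their main theorem says that, under `fair comparison' of resources, each of the four can be the only super-critical one. Its proof derives a formula for each Lyapunov exponent and evaluates sixteen exponents numerically. We give a proof without numerical evaluation. For suitably symmetric offspring means, a strategy is a guess at the next environmental state, and its fitness is an increasing affine function of the probability of guessing correctly. The theorem then reduces to the inequalities $\sqrt K<(1+K)/2<K$ for $K>1$. The argument works for every severity $\al\in(0,1)$ of the harsh state and yields open sets of parameters. We also recover, in a few lines, the explicit formulas and the rank-2 lower bound of the same authors.
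\end{abstract}

\maketitle

\section{Introduction}

\subsection{Biological motivation}
A dormant individual does not reproduce, but it may outlast conditions in which an active one would leave few descendants. Whether this exchange pays depends on how the environment fluctuates and on when individuals change their state. They may become dormant in reaction to bad conditions, in anticipation of them, or at random, or they may never do so. It is natural to ask whether each of these behaviours is, in some circumstances, the only one that allows a population to grow. We refer to \cite{LHWB21} for the biological background.

\subsection{Models of switching and known results}
The long-term growth rate of a seed bank was studied by Cohen \cite{Co66}, who also considered environmental cues \cite{Co67}. The parallel problem for a gambler with side information goes back to Kelly \cite{Ke56}. Responsive and stochastic switching were compared by Kussell and Leibler \cite{KL05} and, for dormancy, by Malik and Smith \cite{MS08}.

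Dombry, Mazza and Bansaye \cite{DMB11} treat phenotypic switching by multi-type branching processes. When the type of a child does not depend on that of its parent, they reduce the growth rate to a scalar ergodic average. The same reduction for general rank-1 matrices is given by Altschuler and Parrilo \cite{AP20}. In \cite[Section~1.1.2]{DMB11} one also finds a symmetric example with two phenotypes, in which the optimal strategy is responsive, mixed or anticipatory according to the speed of the environment. There, each phenotype multiplies in one of the two states, so neither is dormant.

Blath, Hermann and Slowik \cite{BHS21} introduced the dormancy model considered here and answered the above question affirmatively in their Theorem~2.17. (We use the numbering of the arXiv version.) They prove a lemma on stationary sequences of rank-1 matrices, pass to a trace formula, and deduce a formula for each switching strategy. They then evaluate all four exponents numerically at four chosen parameter points.

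\subsection{Approach and organization of the present paper}
We keep only the scalar reduction, which is not new and which takes two lines in a finite environment. What we simplify is the comparison of the strategies. We take the symmetric table of offspring means from the example in \cite{DMB11} and rescale its harsh state, so that it describes dormancy. One formula then covers all four strategies. Three of them bet everything on a guess at the next state, and each of these wins in an environment that usually follows its guess. The fourth splits its bet, and wins against a fair coin. A common factor finally places the critical value between the winner and the rest. The betting interpretation is classical \cite{Ke56, Co67}, as is the use of a common factor to shift Lyapunov exponents (see e.g.\ \cite{AP20}). Our contribution is to combine them into a proof of the theorem of \cite{BHS21}.

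Section~\ref{sec:models} contains the model and the statements. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:rank1}, which depends on no other result of this paper or of \cite{BHS21}. Section~\ref{sec:rank2} derives the formulas and bounds, and Section~\ref{sec:discussion} is a brief discussion.

\section{Models and main results}\label{sec:models}

\subsection*{Notation}
Inequalities between vectors or matrices are meant entrywise. We write $\|A\|$ for the sum of the absolute values of the entries of a vector or matrix $A$, and set $\log 0=-\infty$. All definitions in this section are those of \cite{BHS21}.

\subsection{Branching processes with dormancy in randomly fluctuating environment}

\begin{definition}[Binary random environment]
  For $s_1,s_2\in(0,1]$ with $s_1s_2<1$, let $(I_n)_{n\ge0}$ be the stationary Markov chain on $\{1,2\}$ that leaves state $i$ with probability $s_i$ in each step. State $1$ is called \emph{healthy} and state $2$ \emph{harsh}. The stationary weights are $\pi_1=s_2/(s_1+s_2)$ and $\pi_2=s_1/(s_1+s_2)$.
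\end{definition}

Individuals are \emph{active} (type 1) or \emph{dormant} (type 2). Given the environment, they reproduce independently, with a law depending on their type and on the current state $e$. A dormant individual either wakes up, stays dormant or dies. Let $M(e)$ be the mean matrix, whose $(i,j)$ entry is the expected number of type-$j$ children of a type-$i$ parent. Every non-negative $2\times2$ matrix whose second row sums to at most one can occur; for instance, give active parents Poisson numbers of children.

\begin{example}[Switching strategies]\label{ex:strategies}
  Let $m^e>0$ be the mean number of children of an active individual in state $e$, and let $d^e<1$ be the death probability of a dormant one.
  \begin{itemize}
  \item[a)] \textbf{No dormancy.} The 1-type process $X$ with offspring means $m^e$ is represented by
    \[
      M^X(e)=\begin{pmatrix} m^e&0\\ 1-d^e&0\end{pmatrix},\qquad e\in\{1,2\}.
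    \]
  \item[b)] \textbf{Responsive switching.}
    \[
      M^\res(1)=\begin{pmatrix} m^1&0\\ 1-d^1&0\end{pmatrix},\qquad
      M^\res(2)=\begin{pmatrix} 0&m^2\\ 0&1-d^2\end{pmatrix}.
    \]
  \item[c)] \textbf{Prescient (or anticipatory) switching.}
    \[
      M^\pre(1)=\begin{pmatrix} 0&m^1\\ 0&1-d^1\end{pmatrix},\qquad
      M^\pre(2)=\begin{pmatrix} m^2&0\\ 1-d^2&0\end{pmatrix}.
    \]
  \item[d)] \textbf{Stochastic switching.} For $\mAct,\mDor>0$, a severity parameter $\al\in[0,1)$ and waking probabilities $w^e\in[0,1-d^e]$,
    \[
      M^\sto(e)=\begin{pmatrix} \al_e\mAct&\al_e\mDor\\ w^e&1-w^e-d^e\end{pmatrix},
      \qquad\text{where }\al_1=1,\ \al_2=\al .
    \]
  \end{itemize}
  We call the first three strategies \emph{pure}.
\end{example}

\subsection{Asymptotic growth and Lyapunov exponents}
Given the environment, the expected population vector in generation $n$ is the initial row vector multiplied by $M(I_1)\cdots M(I_n)$. The \emph{fitness} of a strategy is the maximal Lyapunov exponent
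\[
  \vp\;=\;\lim_{n\to\infty}\frac1n\log\|M(I_1)\cdots M(I_n)\|.
\]
For any stationary ergodic sequence of matrices taking finitely many values, this limit exists almost surely and is a constant in $[-\infty,\infty)$, see \cite{FK60, Ki73}. We need this fact only to give a meaning to $\vp$ when the matrices have rank 2. The process is \emph{super-critical} if $\vp>0$ and \emph{sub-critical} if $\vp<0$.

The following proposition is not needed for the main theorem. We include it because it contains Theorems~2.11--2.14 of \cite{BHS21}; see Remark~\ref{rem:recover}.

\begin{prop}[Lyapunov exponents of the switchers]\label{prop:formulas}
  \leavevmode
  \begin{itemize}
  \item[(a)] With $\kappa=s_1s_2/(s_1+s_2)$,
    \begin{align*}
      \vp_\res&=\pi_1\log m^1+\pi_2\log(1-d^2)+\kappa\log\frac{m^2(1-d^1)}{m^1(1-d^2)},\\
      \vp_\pre&=\pi_1\log(1-d^1)+\pi_2\log m^2+\kappa\log\frac{m^1(1-d^2)}{m^2(1-d^1)}.
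    \end{align*}
  \item[(b)] Let $\la_-(e)$ be the smaller and $\la_+(e)$ the larger of the two numbers
    \[
      \al_e\mAct+w^e\,\frac{\mDor}{\mAct}\qquad\text{and}\qquad \al_e\mAct+1-w^e-d^e .
    \]
    Then $\mean[\log\la_-(I_0)]\le\vp_\sto\le\mean[\log\la_+(I_0)]$.
  \end{itemize}
\end{prop}

\subsection{Fair comparison of different switching strategies}

\begin{definition}[Fitness advantage under fair comparison]
  Two processes $Z$ and $\bar Z$ in the same environment are \emph{fairly compared} if, in each state, their mean matrices have the same vector of row sums. If in addition $\vp_Z>0\ge\vp_{\bar Z}$, then $Z$ has a \emph{strong fitness advantage} over $\bar Z$.
\end{definition}

The four processes of Example~\ref{ex:strategies} are fairly compared when they share $d^1,d^2$ and
\[
  m^1=\mAct+\mDor,\qquad m^2=\al m^1 .
\]
They are then described, together with the environment, by the nine parameters
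\[
  (\al,\mAct,\mDor,w^1,w^2,d^1,d^2,s_1,s_2).
\]
Let $\cP\subset\mathbb R^9$ be the open set on which all nine are positive and
\[
  s_1,s_2<1,\qquad w^e+d^e<1\quad(e=1,2),\qquad m^2<1<m^1 .
\]
Thus $\cP$ consists of non-trivial regimes: no probability is degenerate, and an active individual has on average more than one child in healthy times and fewer than one in harsh times.

\begin{theorem}[Strong fitness advantages]\label{thm:main}
  Choose any one of the four strategies and any $\al\in(0,1)$. There is a point of $\cP$ with this value of $\al$ at which the chosen strategy has $\vp>0$ and the other three have $\vp<0$. The same inequalities hold in a neighbourhood of this point. In particular, each strategy has a strong fitness advantage over the other three on a non-empty open subset of $\cP$.
\end{theorem}

This contains \cite[Theorem~2.17]{BHS21}, where the examples have $\al=1/20$ or $\al=1/5$.

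\section{Proofs for rank-1 and rank-2 switching strategies}

\subsection{Rank-1 matrices and proof of the main theorem}\label{sec:rank1}
We begin with the scalar reduction, cf.\ \cite{DMB11, AP20, BHS21}.

\begin{lemma}\label{lem:rank1}
  Suppose that $M(e)=u(e)\nu(e)^\top$ for $e=1,2$, where $u(e)$ has positive entries and $\nu(e)$ is a probability vector. Then $\vp=\mean[\log\langle\nu(I_0),u(I_1)\rangle]$.
\end{lemma}

\begin{proof}
  Multiplying out gives
  \[
    \|M(I_1)\cdots M(I_n)\|=\|u(I_1)\|\prod_{k=1}^{n-1}\langle\nu(I_k),u(I_{k+1})\rangle .
  \]
  Take logarithms and divide by $n$. By the law of large numbers for finite irreducible Markov chains, the transition $i\to j$ almost surely has frequency $\prob[I_0=i,I_1=j]$.
\end{proof}

In particular $\vp_X=\mean[\log m^{I_1}]$, the usual exponent of the 1-type process.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{Step 1: one formula for all strategies.}
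  Let $K=\al^{-1/2}>1$. For a number $b\in(1/K,1)$, to be fixed in Step~3, take
  \[
    \mAct=\mDor=bK/2,\qquad w^e=b/2,\qquad d^e=1-b .
  \]
  Then $m^1=bK>1>b/K=m^2$, so any $s_1,s_2\in(0,1)$ give a point of $\cP$. All mean matrices have the form $u(e)\nu(e)^\top$ with
  \[
    u(1)=b\begin{pmatrix}K\\1\end{pmatrix},\qquad
    u(2)=\frac bK\begin{pmatrix}1\\K\end{pmatrix}.
  \]
  For the stochastic switcher, $\nu(e)=(\frac12,\frac12)^\top$. For a pure strategy, $\nu(e)$ is the unit vector with index $g(e)$, where
  \[
    g_X(e)=1,\qquad g_\res(e)=e,\qquad g_\pre(e)=3-e .
  \]
  Think of $g(I_0)$ as a guess at $I_1$. Apart from the prefactor $b$ or $b/K$, the number $\langle\nu(I_0),u(I_1)\rangle$ equals $K$ for a right guess, $1$ for a wrong guess, and $(1+K)/2$ for the stochastic switcher. Lemma~\ref{lem:rank1} therefore gives
  \begin{equation}\label{eq:score}
    \vp=\log b+(S-\pi_2)\log K,
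  \end{equation}
  where the \emph{score} $S$ is $\prob[g(I_0)=I_1]$ for a pure strategy and $\theta:=\log_K\frac{1+K}2$ for the stochastic switcher. The scores do not depend on $b$. Since $\sqrt K<\frac{1+K}2<K$, we have $\frac12<\theta<1$.

  \smallskip
  \emph{Step 2: an environment in which the chosen strategy has the best score.}
  If the stochastic switcher was chosen, take $s_1=s_2=\frac12$. Every pure strategy then scores $\frac12<\theta$.

  If a pure strategy $g$ was chosen, fix $p\in(\theta,1)$ and let the environment move from each state $e$ to $g(e)$ with probability $p$. Then $g$ scores $p>\theta$. Any other pure strategy guesses right with probability $p$ from a state where it agrees with $g$, and with probability $1-p<p$ from a state where it does not. At least one state is of the second kind, so its score is less than $p$.

  The environments just used are $(s_1,s_2)=(\frac12,\frac12)$, $(1-p,p)$, $(1-p,1-p)$ and $(p,p)$. In all of them $s_1\le s_2$, that is, $\pi_2\le\frac12$.

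  \smallskip
  \emph{Step 3: the threshold.}
  The best score, $\theta$ or $p$, lies in $(\frac12,1)$. Pick $t>\frac12$ strictly below it and strictly above the other three scores, and set $b=K^{\pi_2-t}$. As $-1<\pi_2-t<0$, we have $b\in(1/K,1)$, as required. Now \eqref{eq:score} reads
  \[
    \vp=(S-t)\log K,
  \]
  which is positive for the chosen strategy and negative for the other three.

  \smallskip
  \emph{Step 4: openness.}
  Let $M$ be the mean matrices of one of the strategies at the point just constructed, and let $\ve>0$. At all sufficiently close points of $\cP$, its mean matrices $M'$ satisfy $(1+\ve)^{-1}M(e)\le M'(e)\le(1+\ve)M(e)$, because the zero entries stay zero and the others vary continuously. Hence, in any environment, the exponents of $M$ and $M'$ differ by at most $\log(1+\ve)$. The exponent \eqref{eq:score} of $M$ is continuous in $(s_1,s_2)$. So all four exponents are continuous at our point, and their signs persist near it.
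\end{proof}

\begin{example}[Explicit regimes]
  For illustration, let $\al=1/9$, so that $K=3$, and let $p=3/4$. The table lists $\exp(\vp)/b=3^{S-\pi_2}$. In each row, only the chosen strategy exceeds $1/b$.
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{c|cc|cccc}
      \text{chosen}&(s_1,s_2)&1/b&X&\res&\pre&\sto\\ \hline
      X&(1/4,3/4)&5/3&3^{1/2}&3^{3/8}&3^{1/8}&2\cdot3^{-1/4}\\
      \res&(1/4,1/4)&5/4&1&3^{1/4}&3^{-1/4}&2\cdot3^{-1/2}\\
      \pre&(3/4,3/4)&5/4&1&3^{-1/4}&3^{1/4}&2\cdot3^{-1/2}\\
      \sto&(1/2,1/2)&10/9&1&1&1&2\cdot3^{-1/2}
    \end{array}
  \]
\end{example}

\subsection{Explicit formulas and rank-2 bounds}\label{sec:rank2}
Part (b) of Proposition~\ref{prop:formulas} uses a positive test vector, in the manner of the Collatz--Wielandt bounds for the Perron root \cite{Col42, Wi50}. This replaces the matrix decompositions and the entropy inequality used in \cite{BHS21}.

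\begin{proof}[Proof of Proposition~\ref{prop:formulas}]
  (a) Apply Lemma~\ref{lem:rank1} with $u(e)=(m^e,1-d^e)^\top$. The transitions $1\to1$, $1\to2$, $2\to1$, $2\to2$ have probabilities $\pi_1-\kappa$, $\kappa$, $\kappa$, $\pi_2-\kappa$. The corresponding inner products are $m^1$, $m^2$, $1-d^1$, $1-d^2$ for the responsive switcher, and $1-d^1$, $1-d^2$, $m^1$, $m^2$ for the prescient one.

  (b) Let $r=(\mAct,\mDor)$. The two numbers in the statement are the ratios of the entries of $rM^\sto(e)$ to those of $r$, so $\la_-(e)\,r\le rM^\sto(e)\le\la_+(e)\,r$. The matrices are non-negative, so we may iterate:
  \[
    \|r\|\prod_{k=1}^n\la_-(I_k)\;\le\;\|rM^\sto(I_1)\cdots M^\sto(I_n)\|\;\le\;\|r\|\prod_{k=1}^n\la_+(I_k).
  \]
  For $A\ge0$, the ratio $\|rA\|/\|A\|$ lies between $\mAct$ and $\mDor$ unless $A=0$. The claim follows on taking logarithms, since state $e$ almost surely has frequency $\pi_e>0$.
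\end{proof}

\begin{remark}[Connection to \cite{BHS21}]\label{rem:recover}
  Part (a) is Theorems~2.11 and~2.12 there. If $\al>0$ and $\det M^\sto(1)=\det M^\sto(2)=0$, then $\la_-=\la_+$, and (b) gives their Theorem~2.13:
  \[
    \vp_\sto=\pi_1\log\Big(\mAct+w^1\frac{\mDor}{\mAct}\Big)+\pi_2\log\Big(\al\mAct+w^2\frac{\mDor}{\mAct}\Big).
  \]
  (The condition $\al>0$ cannot be dropped here. For $\al=w^2=0$ the right-hand side is $-\infty$, whereas $\vp_\sto$ is finite if the lower right entries of both matrices are positive.) If $w^1=w^2$ and $d^1=d^2$, then
  \[
    \la_-(e)=\tr M^\sto(e)-\max\{\det M^\sto(1)/\mAct,\,0\},
  \]
  so the lower bound in (b) is their Theorem~2.14.
\end{remark}

\section{Discussion and outlook}\label{sec:discussion}

\subsection{Discussion}
In the family used in the proof, the four scores are
\[
  S_X=\pi_1,\qquad S_\res=1-2\kappa,\qquad S_\pre=2\kappa,\qquad S_\sto=\theta,
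\]
where $2\kappa$ is the probability that the environment changes in a given step. The ranking of the strategies is thus explicit. Having no seed bank is best when harsh times are rare and short, responsive switching when changes are rare and both states are common, and prescient switching when changes are frequent. Stochastic switching is best exactly when none of the three guesses is right with probability $\theta$ or more. This matches the picture described in \cite{BHS21} and \cite[Box~1]{LHWB21}.

\subsection{Outlook}
The neighbourhoods in Theorem~\ref{thm:main} contain stochastic switchers of rank~2, but we control their exponents only through bounds. Nothing here computes a rank-2 exponent in general, or describes the whole region of $\cP$ in which a given strategy has a strong advantage.

\begin{thebibliography}{99}

\bibitem{AP20}
J.~M. Altschuler and P.~A. Parrilo.
Lyapunov exponent of rank-one matrices: ergodic formula and inapproximability of the optimal distribution.
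\emph{SIAM J. Control Optim.} 58, 2020. arXiv:1905.07531.

\bibitem{BHS21}
J.~Blath, F.~Hermann and M.~Slowik.
A branching process model for dormancy and seed banks in randomly fluctuating environments.
\emph{J. Math. Biol.} 83, 2021. arXiv:2007.06393.

\bibitem{Co66}
D.~Cohen.
Optimizing reproduction in a randomly varying environment.
\emph{J. Theor. Biol.} 12:119--129, 1966.

\bibitem{Co67}
D.~Cohen.
Optimizing reproduction in a randomly varying environment when a correlation may exist between the conditions at the time a choice has to be made and the subsequent outcome.
\emph{J. Theor. Biol.} 16:1--14, 1967.

\bibitem{Col42}
L.~Collatz.
Einschlie{\ss}ungssatz f\"ur die charakteristischen Zahlen von Matrizen.
\emph{Math. Z.} 48:221--226, 1942.

\bibitem{DMB11}
C.~Dombry, C.~Mazza and V.~Bansaye.
Phenotypic diversity and population growth in a fluctuating environment.
\emph{Adv. in Appl. Probab.} 43:375--398, 2011. arXiv:0912.1194.

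\bibitem{FK60}
H.~Furstenberg and H.~Kesten.
Products of random matrices.
\emph{Ann. Math. Statist.} 31:457--469, 1960.

\bibitem{Ke56}
J.~L. Kelly, Jr.
A new interpretation of information rate.
\emph{Bell System Tech. J.} 35:917--926, 1956.

\bibitem{Ki73}
J.~F.~C. Kingman.
Subadditive ergodic theory.
\emph{Ann. Probab.} 1:883--909, 1973.

\bibitem{KL05}
E.~Kussell and S.~Leibler.
Phenotypic diversity, population growth, and information in fluctuating environments.
\emph{Science} 309:2075--2078, 2005.

\bibitem{LHWB21}
J.~T. Lennon, F.~den Hollander, M.~Wilke-Berenguer and J.~Blath.
Principles of seed banks and the emergence of complexity from dormancy.
\emph{Nat. Commun.} 12, 2021. arXiv:2012.00072.

\bibitem{MS08}
T.~Malik and H.~L. Smith.
Does dormancy increase fitness of bacterial populations in time-varying environments?
\emph{Bull. Math. Biol.} 70:1140--1162, 2008.

\bibitem{Wi50}
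H.~Wielandt.
Unzerlegbare, nicht negative Matrizen.
\emph{Math. Z.} 52:642--648, 1950.

\end{thebibliography}

\end{document}
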